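\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\pf}{\mathcal L}
\newcommand{\npf}{\hat{\mathcal L}}
\newcommand{\rad}{\mathcal J_r}
\newcommand{\EP}{\mathcal E\mathrm P}
\newcommand{\one}{\mathbf 1}
\newcommand{\nn}{\mathbf n}
\newcommand{\sT}{\mathring T}
\newcommand{\sm}{\mathring m}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Real analyticity for random transcendental dynamics]{A short proof of real analyticity for random dynamics of transcendental functions}
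\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mayer, Urba\'nski and Zdunik proved that the Hausdorff dimension of the radial Julia sets of a hyperbolic random family of entire or meromorphic functions is real-analytic in the parameter. We give a short proof from classical function theory. Transfer operators are studied for real parameters only, and the two-constants theorem carries their convergence to complex parameters. Bowen's formula is obtained without conformal or invariant measures. Bounded deformation is relaxed to the holomorphic continuation of preimages, and an example shows that this last condition cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Ruelle \cite{Rue82} discovered that the dimension of the Julia set of a hyperbolic rational map is a real-analytic function of the map. For transcendental maps the corresponding statement concerns the radial Julia set. It was proved for the exponential family in \cite{UZ04} and for large classes of finite order in \cite{MU08,MU10}. Rugh \cite{Rug08} treated random conformal repellers. Mayer, Urba\'nski and Zdunik \cite{MUZ} then settled the case which is both random and transcendental. Our purpose is to give a simpler proof of their main result, \cite[Theorem 9.11]{MUZ}, which is Theorem \ref{main} below. (Numbers refer to the arXiv version of \cite{MUZ}.) Here is its model case, with an explicit range of parameters.

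\begin{thm}\label{expo}
Let $0<r<\min\{a,1/e-a\}$, and let $\eta_1,\eta_2,\dots$ be independent and uniformly distributed in $\D(a,r)$. Compose the maps $\eta_ne^z$ in this order, and consider the points of the Julia set of the resulting sequence whose orbit does not tend to infinity. The Hausdorff dimension of this set is almost surely equal to a number $h(a,r)$, and the function $h$ is real-analytic.
\end{thm}

Following Bowen \cite{Bow79}, one identifies the dimension with the zero of an expected pressure, and the main task is to show that this pressure is analytic. The proof in \cite{MUZ}, the only earlier one known to us, starts from the random Gibbs states and the spectral gap constructed in \cite{MU18}. It extends the transfer operators to holomorphic functions on Rugh's mirror of the phase space, proves that the derivative of their projective action is a contraction, and applies the implicit function theorem in a Banach space of sections. Perturbation of an invariant direction is also the method of Ruelle's theorem on Lyapunov exponents \cite{Rue79} and of its recent extension to Banach spaces \cite{CDK}.

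We do not perturb any operator. Only the partition functions, which are scalars, are complexified, and a crude upper bound for them is enough. This is the content of the following criterion.

\begin{thm}\label{crit}
Let $\theta$ be a bijection of a set $X$ and $\Omega\subset\C^k$ a ball centered at $0$. For $x\in X$ and $n\ge0$ let $Z_n(x,\cdot)$ be holomorphic on $\Omega$, with $Z_0=1$, and put
\[
q_n(x,\zeta)=Z_{n+1}(\theta x,\zeta)/Z_n(x,\zeta).
\]
Suppose that there are $A>1$ and $\vartheta\in(0,1)$ such that, for all $x$ and $n$,
\begin{enumerate}
\item[(a)] $|Z_n|\le A^n$ on $\Omega$;
\item[(b)] $Z_n>0$, $A^{-1}\le q_n\le A$ and $|q_{n+1}-q_n|\le A\vartheta^n$ on $\Omega\cap\R^k$.
\end{enumerate}
Then there is a ball centered at $0$, independent of $x$ and $n$, on which $Z_n\ne0$, $|q_n(x,\zeta)/q_n(x,0)-1|\le\frac12$, and the sequence $(q_n)$ converges uniformly.
\end{thm}

Condition (a) will come from the Schwarz lemma, and (b) from a direct estimate for positive functions. No result of \cite{MUZ} or \cite{MU18} is used. Besides elementary analysis we need Koebe's theorems, Nevanlinna's first main theorem, Birkhoff's ergodic theorem and the mass distribution principle.

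Several of the ideas have earlier sources. The change of metric and the use of value distribution to bound the transfer operator are due to Mayer and Urba\'nski \cite{MU08,MU18}. Subtracting a common part from two densities is Doeblin's device, used for transfer operators in \cite{Bow75} and in the present setting in \cite{MU18}. Harmonic dependence of logarithmic derivatives on the parameter is exploited in \cite{Ran93,UZ04,MU08}. Lemma \ref{two} is the classical mechanism behind Bernstein's theorem on exponentially fast polynomial approximation. That real mixing should exclude complex zeros is a principle of statistical mechanics, going back to Dobrushin and Shlosman \cite{DS87}.

The proof occupies Sections \ref{setting}--\ref{random}. Section \ref{compl}, on which it does not depend, contains the example announced in the abstract and derives the analyticity of invariant densities from Theorem \ref{crit}.

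\section{General setting}\label{setting}

Let $\theta$ be an invertible, measure preserving, ergodic transformation of a probability space $(X,m)$, and let $\Lambda$ be a ball in $\C^d$. For $x\in X$ and $\la\in\Lambda$ let $f_{x,\la}:\C\to\hat\C$ be a transcendental entire or meromorphic function. We suppose that $f_{x,\la}(z)$ is holomorphic in $(\la,z)$ and measurable in $(x,z)$, and write
\[
f^n_{x,\la}=f_{\theta^{n-1}x,\la}\circ\dots\circ f_{x,\la}.
\]
Indices are dropped when no confusion can arise. The following conditions are assumed, with constants independent of $x$ and $\la$.

\begin{enumerate}
\item[(H1)] There are a nonempty open set $U\subset\C$, a number $\delta\in(0,\frac14)$ and positive numbers $\gamma_n\to\infty$ such that, for $w\in U$ and $n\ge1$, the preimage of $\D(w,2\delta)$ under $f^n$ is the union of the images of holomorphic inverse branches $g:\D(w,2\delta)\to\C$. These satisfy $g(\D(w,\delta))\subset U$, and $|g'|\le\gamma_n^{-1}$ on $\D(w,\delta)$.
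\item[(H2)] For some $\rho,\iota>0$, the spherical characteristic of $f$ satisfies $\iota r^\rho\le\sT(r)\le\iota^{-1}r^\rho$ for $r\ge1$.
\item[(H3)] For some $\alpha_1,\alpha_2$ with $\alpha_2>0$ and $\alpha:=\alpha_1+\alpha_2>0$,
\[
|f'(z)|\asymp(1+|z|)^{\alpha_1}(1+|f(z)|)^{\alpha_2}\quad\text{on } f^{-1}(U).
\]
\item[(H4)] For all $r$ and $n$ there is $C_{r,n}$ such that $|(f^n)'(z)|\le C_{r,n}$ whenever $|z|<r$ and $|f^n(z)|<r$.
\item[(H5)] For $w\in U$ and $n\ge1$, every solution $(\la,z)$ of $f^n_{x,\la}(z)=w$ lies on the graph of a holomorphic solution $z:\Lambda\to\C$.
\end{enumerate}
The radial Julia set is
\[
\rad(x,\la)=\Big\{z:\ f^n_{x,\la}(z)\in U\text{ for all }n\ge1,\ \liminf_{n\to\infty}|f^n_{x,\la}(z)|<\infty\Big\}.
\]

\begin{rem}\label{hyp}\rm
The families treated in \cite{MUZ} satisfy these conditions. Indeed, (H1) is the standing assumption of Section 2 there, and (H2)--(H4) are part of the definition of an admissible family. Condition (H5) follows from bounded deformation, which is assumed in \cite[Theorem 8.1]{MUZ}, the result from which their main theorem is derived. It includes the bound
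\begin{equation}\label{bd}
|\partial_\la f|\le D|f'|\quad\text{on }f^{-1}(U).
\end{equation}
If \eqref{bd} holds and $w:\Lambda\to U$ is holomorphic, then a local solution of $f_\la(z)=w(\la)$ has $|\partial_\la z|\le D+\gamma_1^{-1}|\partial_\la w|$. So it has a finite limit along every path in $\Lambda$, and by (H1) the limit is again a simple solution. The monodromy theorem and induction on $n$ give (H5).
\end{rem}

Letters $c,C$ denote positive constants, which may change from line to line. By (H1) we have $f^{-1}(\overline U)\subset U$. Cutting a branch into blocks of a length $k$ with $\gamma_k\ge2$, we also find $C_0\ge1$ and $\gamma>1$ such that
\begin{equation}\label{exp}
|g'|\le C_0\gamma^{-n}\quad\text{on }\D(w,\delta)
\end{equation}
for every inverse branch $g$ of $f^n$ at a point $w\in U$.

Some point $p\in\C$ has distance at least $2\delta$ from $U$. Otherwise $f$ would be a covering of $\C$ by the connected set $\C\setminus f^{-1}(\infty)$, hence injective. Fix $p$, fix $w_0\in U$, and put
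\[
\br z=|z-p|,\qquad U_r=\{z\in U:\br z\le r\},\qquad |f'(z)|_\tau=|f'(z)|\frac{\br z^\tau}{\br{f(z)}^\tau}.
\]
On $U$ the weight $\br z$ is comparable to $1+|z|$, and it has the advantage that its logarithm is harmonic. We take $\tau=\alpha_2-\sigma$, where $\sigma\in(0,\alpha_2)$ will be chosen in Lemma \ref{sigma}. By (H3) there is $\kappa\ge1$, independent of $\sigma$, with
\begin{equation}\label{weight}
\kappa^{-1}\le\frac{|f'(z)|_\tau}{\br z^{\alpha-\sigma}\br w^{\sigma}}\le\kappa\qquad\text{if }f(z)=w\in U.
\end{equation}
The transfer operators act on functions on $U$ by
\[
\pf_{x,\la,t}\,u(w)=\sum_{f_{x,\la}(z)=w}|f'_{x,\la}(z)|_\tau^{-t}\,u(z),\qquad \pf^n_x=\pf_{\theta^{n-1}x}\cdots\pf_x .
\]
We write $\|\cdot\|$ for the supremum norm on $U$.

\section{Counting preimages}\label{counting}

Let $\nn(r,w)$ be the number of points of $f^{-1}(w)$ in $U_r$.

\begin{lem}\label{count}
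For all $x,\la$, all $w\in U$ and all $r>0$,
\[
cr^\rho-C\log(2+|w|)\le\nn(r,w)\le Cr^\rho+C\log(2+|w|).
\]
\end{lem}

\begin{proof}
Let $\nn_0(r,b)$ count the solutions of $f(z)=b$ in $|z|\le r$. The first main theorem in the Ahlfors--Shimizu form \cite[\S1.5]{Hay} states that, for $0<s<r$,
\[
\sT(r)-\sT(s)=\int_s^r\nn_0(u,b)\frac{du}u+\sm(r,b)-\sm(s,b).
\]
Here $\sm(r,b)$ is the mean over $|z|=r$ of $-\log\chi(f(z),b)$, and $\chi(v,b)=|v-b|(1+|v|^2)^{-1/2}(1+|b|^2)^{-1/2}$. Average this identity over the circle $|b-w|=\delta$. Since
\[
1\le1/\chi(v,b)\le2(1+|b|)^2\max\{1,|v-b|^{-1}\},
\]
the averages of both terms $\sm$ lie between $0$ and $C\log(2+|w|)$. Fix $k>1$ with $\iota k^\rho\ge2/\iota$. By (H2), $\sT(ks)-\sT(s)\asymp s^\rho$ for $s\ge1$. The average $\bar\nn(u)$ of $\nn_0(u,b)$ is nondecreasing, so
\[
\bar\nn(s)\le Cs^\rho+C\log(2+|w|),\qquad\bar\nn(ks)\ge cs^\rho-C\log(2+|w|).
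\]
Finally, the inverse branches match the preimages of $b$ with those of $w$ and move each point by at most $C_0\delta$. Hence $\nn(u-C,w)\le\bar\nn(u)\le\nn(u+C,w)$. This proves the lemma for large $r$, and the remaining values are covered by enlarging $C$.
\end{proof}

\begin{lem}\label{sigma}
One can choose $\sigma<\min\{\alpha_2,\alpha/2\}$ and a point $t_*$ of the interval $I=(\rho/(\alpha-2\sigma),\infty)$ so that $\pf^n_{x,\la,t_*}\one(w_0)\ge2^n$ for all $x,\la,n$.
\end{lem}

\begin{proof}
For large $r$ and $w\in U_r$, Lemma \ref{count} gives
\[
\sum_{z\in f^{-1}(w)\cap U_r}\br z^{-\rho}\ge\rho\int_{\sqrt r}^r\nn(s,w)\frac{ds}{s^{\rho+1}}\ge c\log r-C.
\]
Fix $r\ge\br{w_0}$ such that the right side exceeds $4\kappa^{\rho/\alpha}$. By \eqref{weight}, $\pf\one_{U_r}\ge2$ on $U_r$ whenever $(t,\sigma)$ is close enough to $(\rho/\alpha,0)$. Choose first $t_*>\rho/\alpha$ close to $\rho/\alpha$, and then $\sigma>0$ so small that $t_*\in I$.
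\end{proof}

From now on $\sigma$, $\tau$ and $I$ are fixed.

\begin{lem}\label{core}
Every $t_0\in I$ has a compact neighborhood $I_0\subset I$, and there are $M,a,R>0$, such that $K=U_R$ contains $w_0$ and, uniformly in $x$, $\la$ and $t\in I_0$,
\begin{gather}
\|\pf\one\|\le M,\qquad\lim_{r\to\infty}\|\pf\one_{U\setminus U_r}\|=0,\label{tail}\\
\inf_K\pf\one_K\ge a,\qquad\|\pf\one_{U\setminus K}\|\le a/2.\label{K}
\end{gather}
Moreover, for all $n\ge0$,
\begin{equation}\label{tight}
\pf^n\one\le2\pf^n\one_K\quad\text{on }K.
\end{equation}
\end{lem}

\begin{proof}
Let $t$ be near $t_0$ and put $\beta=(\alpha-\sigma)t>\rho$. For $r\ge\delta$, \eqref{weight} and Lemma \ref{count} give
\[
\pf\one_{U\setminus U_r}(w)\le C\br w^{-\sigma t}\int_r^\infty\nn(s,w)\frac{ds}{s^{\beta+1}}\le Cr^{\rho-\beta}.
\]
Since $U_\delta=\emptyset$, this proves \eqref{tail}. For large $R$, Lemma \ref{count} gives each $w\in U_R$ a preimage $z$ with $\br z\le C(\log R)^{1/\rho}\le R$. Hence
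\[
\pf\one_{U_R}\ge cR^{-\sigma t}(\log R)^{-\beta/\rho}\quad\text{on }U_R.
\]
Now $\rho-\beta<-\sigma t$ by the definition of $I$. So \eqref{K} holds if we take $R$ large and then $I_0$ small.

Inequality \eqref{tight} is trivial for $n=0$. If it holds for $n$ and all $x$, then on $K$
\[
\pf_x^{n+1}\one_{U\setminus K}\le\tfrac a2\pf^n_{\theta x}\one\le a\pf^n_{\theta x}\one_K\le\pf^{n+1}_x\one_K,
\]
which gives it for $n+1$.
\end{proof}

\section{Contraction}\label{contraction}

We keep $I_0$ and $K$ from Lemma \ref{core}. All constants in this section are uniform in $x$, $\la$ and $t\in I_0$.

\begin{lem}\label{mix}
There is $N\ge1$ such that, for all $w,w'\in K$, every $z\in f^{-N}(w)$ satisfies $|z-z'|<\delta$ for some $z'\in f^{-N}(w')$.
\end{lem}

\begin{proof}
Let $N$ be large and $\Delta=\D(z,\delta/2)$. By \eqref{exp} it suffices to find a point of $\Delta$ which $f^N$ sends into $\D(w',\delta)$.

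Suppose that some $f_x^k$ with $k<N$ has a pole in $\Delta$, and take the least such $k$. Then $f_x^k(\Delta)$ is a neighborhood of $\infty$. It therefore meets $(f^{N-k}_{\theta^kx})^{-1}(w')$, which is unbounded by Lemma \ref{count}, and we are done.

Otherwise $f^N$ is meromorphic in $\Delta$. If it omitted $\D(w',\delta)$, Cauchy's estimate for $1/(f^N-w')$ would give
\[
C_0^{-1}\gamma^N\le|(f^N)'(z)|\le2\delta^{-2}|w-w'|^2\le8\delta^{-2}R^2,
\]
which is false for large $N$.
\end{proof}

For $u:U\to(0,\infty)$, let $[u]$ be the least constant such that $u(w)\le e^{[u]|w-w'|}u(w')$ for all $w,w'\in U$ with $|w-w'|<\delta$. Put
\[
Q(u)=\max\Big\{[u],\ \|u\|/\inf_Ku\Big\}.
\]
This quantity is unchanged when $u$ is multiplied by a positive constant.

\begin{lem}\label{reg}
There is $B\ge1$ with the following property. For every $A$ there is $n_A\ge1$ such that $Q(u)\le A$ and $n\ge n_A$ imply $Q(\pf^nu)\le B$. Moreover, $Q(\pf^n\one)\le B$ for all $n\ge0$.
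\end{lem}

\begin{proof}
Let $g$ be an inverse branch of $f^n$ at $w\in U$. By Koebe's distortion theorem and \eqref{exp}, $\log|g'|_\tau$ is Lipschitz on $\D(w,\delta)$ with a uniform constant. Also, $g$ maps each segment in this disk to a path in $U$, and multiplies its length by at most $C_0\gamma^{-n}$. Summing over branches, we see that $u_n=\pf^nu$ satisfies
\begin{equation}\label{LY}
[u_n]\le C_1+C_0\gamma^{-n}[u].
\end{equation}
Put $i_n=\inf_Ku_n$ and $s_n=\|u_n\|/i_n$. By \eqref{tail} and \eqref{K},
\begin{equation}\label{step}
i_{n+1}\ge a\,i_n,\qquad s_n\le(M/a)^nA,\qquad\|u_{n+1}\|\le M\sup_Ku_n+\tfrac a2\|u_n\|.
\end{equation}

Take $N$ from Lemma \ref{mix}, and then $r$ so large that $\|\pf^N\one_{U\setminus U_r}\|\le a^{N+1}/(4M)$. Let $n$ be so large, in terms of $A$, that $[u_n]\le C_1+1$. Let $w,w'\in K$ and $z\in f^{-N}(w)\cap U_r$, and take $z'$ as in Lemma \ref{mix}. By (H4), $|(f^N)'(z')|_\tau\le C$. Hence $u_n(z)\le Cu_n(z')\le Cu_{n+N}(w')$. Splitting the preimages of $w$ into those inside and outside $U_r$, we get
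\[
\sup_Ku_{n+N}\le C\,i_{n+N}+\frac{a^{N+1}}{4M}\|u_n\|.
\]
Together with \eqref{step}, this yields
\[
s_{n+N+1}\le C_2+\tfrac14s_n+\tfrac12s_{n+N},
\]
where $C_2$ does not depend on $A$. So the maximum of $(s_n-4C_2)^+$ over a block of $N+1$ consecutive indices decreases by a factor $\frac34$ from one block to the next. The first claim follows with $B=1+\max\{C_1,4C_2\}$. The second follows after enlarging $B$, since \eqref{LY} and \eqref{step} control the finitely many $n<n_1$.
\end{proof}

\begin{prop}\label{memory}
There are $C$ and $\vartheta\in(0,1)$ such that, if $Q(u),Q(v)\le B$ and $\pf^nu(w_0)=\pf^nv(w_0)=1$, then $\|\pf^nu-\pf^nv\|\le C\vartheta^n$.
\end{prop}

\begin{proof}
Let $k=n_{3B}$. If $n<k$, then \eqref{step} bounds $\|\pf^nu\|$ and $\|\pf^nv\|$ by $B(M/a)^k$. Let $n\ge k$, and write $\ell(\cdot)=\pf^n(\cdot)(w_0)$. By \eqref{tight},
\[
1=\ell(u)\le\|u\|\,\ell(\one)\le2B\,\ell(\one_K)\inf_Ku,
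\]
and the same is true of $v$. Therefore $\phi=\frac12\min(u,v)$ satisfies $\frac1{4B}\le\ell(\phi)\le\frac12$. Since $u/2\le u-\phi\le u$ and $[\phi]\le B$, we have $Q(u-\phi)\le3B$, and likewise $Q(v-\phi)\le3B$. Put
\[
s=1-\ell(\phi),\qquad\tilde u=\pf^k(u-\phi)/s,\qquad\tilde v=\pf^k(v-\phi)/s.
\]
By Lemma \ref{reg}, $\tilde u$ and $\tilde v$ satisfy the hypotheses with $(\theta^kx,n-k)$ in place of $(x,n)$, and
\[
\pf^nu-\pf^nv=s\,(\pf^{n-k}\tilde u-\pf^{n-k}\tilde v).
\]
Induction gives the result with $\vartheta^k=1-\frac1{4B}$.
\end{proof}

\section{Analyticity: the non-autonomous case}

This section involves no dynamics and no measure.

\begin{lem}\label{two}
Let $\Omega\subset\C^k$ be a ball centered at $0$, and let $A>0$ and $0<s<s'$. There is a ball $\Omega'\subset\Omega$ centered at $0$ with the following property. If $F$ is holomorphic, $|F|\le CA^n$ on $\Omega$ and $|F|\le Cs^n$ on $\Omega\cap\R^k$ for some $C$ and $n\ge0$, then $|F|\le C(s')^n$ on $\Omega'$.
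\end{lem}

\begin{proof}
Let $2b$ be the radius of $\Omega$, and let $\zeta=\xi+i\eta$ with $\xi,\eta\in\R^k$, $\eta\ne0$ and $|\zeta|<b$. Apply the maximum principle to the subharmonic function $\log|F(\xi+u\eta/|\eta|)|$ on the half-disk $\{|u|<b,\ \operatorname{Im}u>0\}$. This gives $|F(\zeta)|\le C(s^{1-\omega}A^\omega)^n$, where $\omega$ is the harmonic measure of the semicircle seen from $i|\eta|$. Since $\omega\to0$ as $\eta\to0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
By definition,
\begin{equation}\label{prod}
Z_n(\theta^nx)=q_0(x)\,q_1(\theta x)\cdots q_{n-1}(\theta^{n-1}x).
\end{equation}
In particular $Z_n(x,0)\ge A^{-n}$. Dividing $Z_n(x,\cdot)$ by $Z_n(x,0)$ preserves (a) and (b), with a larger $A$. So we may assume that $Z_n(x,0)=q_n(x,0)=1$. Fix $\ep\in(0,\frac12)$ with
\[
\vartheta_1:=\vartheta(1+\ep)^3(1-\ep)^{-2}<1.
\]
By (a) and Cauchy's estimates, for each $N$ there is a ball $\Omega_N$ centered at $0$ on which $Z_j\ne0$ and $|q_j-1|\le\ep/2$ for all $j\le N$ and all $x$.

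Take $N$ with $\sum_{j\ge N}A\vartheta^j\le\ep/2$. At real points of $\Omega_N$ we then have $|q_n-1|\le\ep$ for all $n$, and so $Z_n\le(1+\ep)^n$. Consider the holomorphic function
\begin{align*}
F_n(x)&=Z_{n+2}(\theta x)Z_n(x)-Z_{n+1}(\theta x)Z_{n+1}(x)\\
&=\big(q_{n+1}(x)-q_n(x)\big)Z_n(x)Z_{n+1}(x).
\end{align*}
The first expression is bounded by $2A^{2n+2}$ on $\Omega_N$. The second is bounded by $2A\vartheta^n(1+\ep)^{2n}$ at its real points. By Lemma \ref{two}, there is a ball $\Omega'$ on which $|F_n|\le C\vartheta^n(1+\ep)^{3n}$ for all $n$ and $x$.

Now take $N'$ with $\sum_{j\ge N'}2C\vartheta_1^j\le\ep/2$, and fix $\zeta\in\Omega'\cap\Omega_{N'}$. We claim that $q_n(x,\zeta)$ is defined and within $\ep$ of $1$, for all $n$ and $x$. This holds for $n\le N'$. Suppose that it holds up to some $n\ge N'$. By \eqref{prod}, $|Z_j|\ge(1-\ep)^j$ for $j\le n+1$. So $q_{n+1}$ is defined, and
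\[
|q_{j+1}-q_j|=\frac{|F_j|}{|Z_jZ_{j+1}|}\le2C\vartheta_1^j\qquad(j\le n).
\]
Summing from $j=N'$ to $n$ gives $|q_{n+1}-1|\le\ep$. This proves the claim, and the last display gives uniform convergence.
\end{proof}

\section{Transcendental random systems}\label{random}

\subsection{Expected pressure}
We return to the setting of Section \ref{setting} and put
\[
Z_n(x,\la,t)=\pf^n_{\theta^{-n}x,\la,t}\one(w_0).
\]
This is measurable in $x$. Indeed, for any $x$ the continuity of $\pf_x^n\one$ and a change of variables show that $\pf^n_x\one(w_0)$ is the limit, as $\ep\to0$, of
\[
\frac1{\pi\ep^2}\int_{\{|f^n_x-w_0|<\ep\}}|(f_x^n)'|_\tau^{-t}\,|(f_x^n)'|^2\,d\mathrm{Area}.
\]
We regard $(\la,t)$ as a point of $\R^{2d+1}\subset\C^{2d+1}$.

\begin{lem}\label{complex}
Every $(\la_0,t_0)\in\Lambda\times I$ is the center of a ball in $\C^{2d+1}$ to which all the functions $Z_n(x,\cdot)$ extend holomorphically, with $|Z_n|\le A^n$ for some constant $A$.
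\end{lem}

\begin{proof}
Shrinking $\Lambda$ and rescaling, assume that $\Lambda$ is the unit ball and $\la_0=0$. Let $n\ge1$, and let $z(\la)$ run through the solutions of $f^n_{\theta^{-n}x,\la}(z)=w_0$ given by (H5). Their graphs are disjoint, because all solutions are simple. The functions
\[
H(\la)=c_0+\log|(f^n_{\theta^{-n}x,\la})'(z(\la))|_\tau
\]
are pluriharmonic. By \eqref{exp}, they are positive for a constant $c_0$ independent of $x$, $n$ and $z$. We have $Z_n=e^{c_0t}\sum_He^{-tH(\la)}$.

Write $H=\re G$, with $G$ holomorphic and $G(0)=H(0)$. The Schwarz lemma for maps into a half-plane gives $|G(\la)-H(0)|\le4|\la|H(0)$ for $|\la|\le\frac12$. Thus
\[
\tilde H(\xi,\eta)=\tfrac12\Big(G(\xi+i\eta)+\overline{G(\bar\xi+i\bar\eta)}\Big),\qquad\xi,\eta\in\C^d,
\]
is a holomorphic extension of $H$ from the real variables $\xi=\re\la$, $\eta=\operatorname{Im}\la$, and
\begin{equation}\label{harnack}
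|\tilde H(\xi,\eta)-H(0)|\le4(|\xi|+|\eta|)H(0)
\end{equation}
near $0$. Fix $t_1\in I_0$ with $t_1<t_0$. On a small ball centered at $(0,0,t_0)$, independent of $H$, we get $\re(t\tilde H)\ge t_1H(0)$. The series $e^{c_0t}\sum e^{-t\tilde H}$ is therefore dominated there, term by term, by $CZ_n(x,0,t_1)\le CM^n$.
\end{proof}

\begin{prop}\label{pressure}
For each $(\la,t)\in\Lambda\times I$ there are a bounded measurable function $x\mapsto P_x$, a set $K=U_R$ containing $w_0$, and a constant $C_*$ such that, with $S_nP_x=\sum_{j<n}P_{\theta^jx}$,
\begin{equation}\label{gibbs}
C_*^{-1}e^{S_nP_x}\le\inf_K\pf^n_x\one_K\le\|\pf_x^n\one\|\le C_*e^{S_nP_x}.
\end{equation}
The expected pressure
\[
\EP_\la(t)=\int_XP_x\,dm=\lim_{n\to\infty}\frac1n\log\pf^n_{x,\la,t}\one(w_0)\quad(\text{for a.e. }x)
\]
is real-analytic on $\Lambda\times I$. It satisfies $\partial_t\EP\le-\log\gamma$ and $\EP_\la(t_*)>0$. In particular, $\EP_\la$ has a unique zero $h_\la\in I$.
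\end{prop}

\begin{proof}
We work near a point $(\la_0,t_0)$. Put $\psi_{n,x}=\pf^n_{\theta^{-n}x}\one/Z_n(x)$, so that
\[
q_n(x)=Z_{n+1}(\theta x)/Z_n(x)=\pf_x\psi_{n,x}(w_0).
\]
Since $\psi_{n,x}(w_0)=1$ and $Q(\psi_{n,x})\le B$, we have $a/B\le q_n\le MB$. Proposition \ref{memory}, applied to suitable multiples of $\pf_{\theta^{-n-1}x}\one$ and $\one$, gives $\|\psi_{n+1,x}-\psi_{n,x}\|\le C\vartheta^n$. Hence $|q_{n+1}-q_n|\le MC\vartheta^n$. In view of Lemma \ref{complex}, Theorem \ref{crit} applies.

It shows that $P_x=\log\lim_nq_n(x)$ is holomorphic and uniformly bounded on a complex ball independent of $x$. The Taylor coefficients at the center are measurable in $x$, being limits of real difference quotients, and they obey uniform Cauchy bounds. Termwise integration shows that $\int P_x\,dm$ is real-analytic.

For real parameters, $|\log q_j(x)-P_x|\le C\vartheta^j$. So \eqref{prod} gives $\pf^n_x\one(w_0)\asymp e^{S_nP_x}$. Now \eqref{gibbs} follows from $Q(\pf^n\one)\le B$ and \eqref{tight}. The limit formula is Birkhoff's theorem, and it shows that $\EP$ does not depend on the local choices.

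Finally, $|(f^n)'|_\tau\ge c\gamma^n$ on $f^{-n}(w_0)$. Hence $\EP_\la(t+s)\le\EP_\la(t)-s\log\gamma$ for $s>0$. Lemma \ref{sigma} gives $\EP_\la(t_*)\ge\log2$.
\end{proof}

\subsection{Bowen's formula}

\begin{thm}\label{bowen}
For every $\la\in\Lambda$ we have $\HD(\rad(x,\la))=h_\la$ for almost every $x$.
\end{thm}

\begin{proof}
Fix $t\in I$ with $t\ne h_\la$, and $x$ with $\frac1nS_nP_x\to\EP_\la(t)$. We show that the dimension is at most $t$ if $t>h_\la$, and at least $t$ if $t<h_\la$. Letting $t$ run through the rationals then proves the theorem.

\smallskip
\emph{Upper bound.} Let $t>h_\la$. By \eqref{gibbs}, $\sum_n\|\pf^n_x\one\|<\infty$. The set $\rad(x,\la)$ is the union over $r\in\mathbb N$ of the sets $E_r$ of its points which lie in $U_r$ and return there infinitely often. Cover $U_r$ by finitely many disks $\D(w_i,\delta)$ with $w_i\in U_r$. For any $n_0$, the set $E_r$ is covered by those sets $g(\D(w_i,\delta))$ which meet $U_r$, where $g$ is an inverse branch of $f_x^n$ and $n\ge n_0$. By Koebe's theorem, such a set has diameter at most $C|g'(w_i)|\le C_r|g'(w_i)|_\tau$. The sum of the $t$-th powers of these diameters is at most $C_r'\sum_{n\ge n_0}\|\pf_x^n\one\|$, which tends to $0$. So $\HD(E_r)\le t$.

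\smallskip
\emph{Lower bound.} Let $t<h_\la$. Choose $k$ with $k\,\EP_\la(t)>\log C_*$, and write $F_j=f_x^{jk}$. Given $n$, form a random backward orbit $z_n=w_0,z_{n-1},\dots,z_0$ in $K$ as follows. The point $z_j$ is chosen among the preimages in $K$ of $z_{j+1}$ under $f^k_{\theta^{jk}x}$, with probability proportional to $|(f^k_{\theta^{jk}x})'(z_j)|_\tau^{-t}$. Let $\mu_n$ be the law of $z_0$. The normalizing sums are bounded below by \eqref{gibbs}, so for every atom $z$ of $\mu_n$ and $j\le n$,
\begin{equation}\label{cond}
\Pr(z_0=z\mid z_j)\le C_*^{\,j}e^{-S_{jk}P_x}|F_j'(z)|_\tau^{-t}\le C_x|F_j'(z)|^{-t}.
\end{equation}
The last step uses the choice of $k$ and the fact that $z,F_j(z)\in K$.

Fix $s<\delta/8$, let $n$ be large in terms of $s$, and let $z$ be an atom of $\mu_n$. By \eqref{exp} there is $j<n$ with
\[
s|F_j'(z)|\le\delta/8<s|F_{j+1}'(z)|,
\]
and (H4) gives $|F_j'(z)|\ge c/s$. By Koebe's theorems, $\D(z,2s)$ lies in the image of $\D(F_j(z),\delta)$ under an inverse branch of $F_j$. So $F_j$ is injective on $\D(z,2s)$, and $|F_j'|\ge c/s$ there. Given $z_j$, at most one value of $z_0$ lies in this disk. Hence \eqref{cond} yields $\mu_n(\D(z,2s))\le Cs^t$, with $C$ independent of $s$, $n$ and $z$.

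Let $\mu$ be a weak limit point of $(\mu_n)$ on the compact set $\overline K$. By what precedes, $\mu$ gives mass at most $Cs^t$ to every open disk of radius $s<\delta/8$. In particular it does not charge the countable set of points whose orbit hits $\infty$. At any other point of its support all the maps $f_x^i$ are continuous. The orbit of such a point stays in $\overline U$, hence in $U$, and lies in $\overline K$ at all times $jk$. Thus $\mu(\rad(x,\la))=1$, and the mass distribution principle gives $\HD(\rad(x,\la))\ge t$.
\end{proof}

\subsection{Conclusion}
By Remark \ref{hyp}, the next statement contains \cite[Theorem 9.11]{MUZ}.

\begin{thm}\label{main}
Let $(f_{x,\la})$ satisfy {\rm(H1)--(H5)}. For each $\la\in\Lambda$, the Hausdorff dimension of $\rad(x,\la)$ is almost surely equal to a constant $h_\la>\rho/\alpha$, and $\la\mapsto h_\la$ is real-analytic.
\end{thm}

\begin{proof}
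By Theorem \ref{bowen}, the dimension is the zero of $\EP_\la$. By Proposition \ref{pressure}, $\EP$ is real-analytic and $\partial_t\EP<0$. Apply the implicit function theorem in $\R^{2d+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expo}]
Let $\theta$ be the shift on $X=\D(0,1)^\Z$, with the product of normalized area measures. Put $f_{x,\la}(z)=\eta e^z$, where $\eta=\la_1+\la_2x_0$ and $\la$ ranges over a small ball in $\C^2$ centered at $(a,r)$. Then $c\le|\eta|\le e^{-1-2\ep}$ for some $c,\ep>0$.

Take $U=\{\re z>1\}$ and $\delta$ small. The inverse branches $\log(w/\eta)$ map $\{\re w>1-2\delta\}$ into $\{\re z>1+\ep\}$ and have derivative $1/w$. This gives (H1). Conditions (H2) and (H3) hold with $\rho=1$, $\alpha_1=0$, $\alpha_2=1$. Condition (H4) holds by compactness, and (H5) follows from \eqref{bd}.

The half-plane $\{\re z<1+\ep\}$ is mapped into the unit disk, so orbits of Julia points stay in $U$. Conversely, the spherical derivatives of the iterates are unbounded at each point of $\rad(x,\la)$, so these points are in the Julia set. The set in Theorem \ref{expo} is therefore $\rad(x,\la)$, and Theorem \ref{main} applies.
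\end{proof}

\section{Complements}\label{compl}

\subsection{Continuation of preimages cannot be omitted}
Bounded deformation is not repeated in the definition of an admissible family in \cite{MUZ}. The following deterministic example shows that some such hypothesis is needed.

\begin{prop}
The family $f_\la(z)=e^z/100+\la e^{-z}$, $|\la|<1/100$, satisfies {\rm(H1)--(H4)}, but $h_\la$ is not differentiable at $\la=0$.
\end{prop}

\begin{proof}
The singular values of $f_\la$ and the image of $\overline{\D(0,3)}$ lie in $\D(0,\frac12)$. Also $(f_\la')^2=f_\la^2-\la/25$ and $\sT(r)\asymp r$. So (H1)--(H4) hold with $U=\{|z|>3\}$, $\rho=\alpha_2=1$ and $\alpha_1=0$, and we may take $p=0$. The Julia sets lie in $U$ and contain a fixed point near $6.5$, so the family is also admissible in the sense of \cite{MUZ}. Sections \ref{counting} and \ref{contraction} do not use (H5), and Section \ref{random} applies to each $\la$ separately. Let $t$ be near $h_0$.

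The preimages of $w\in U$ are given by $e^z=50(w\pm\sqrt{w^2-\la/25})$, where the root is close to $w$. Those with the sign $+$ are holomorphic in $\la$, and at $\la=0$ there are no others. Let $\pf^+_\la$ be the part of $\pf_\la$ which they define. For $\la\ne0$ the other preimages are $z^*=\log(100\la)-z$, where $z$ is of the first kind, and $|f_\la'(z^*)|=|f_\la'(z)|$.

Every inverse branch of $f_\la^n$ at $w\in U$ is univalent on $\D(w,|w|/2)$ and omits $0$ there. By Koebe's theorems, $u=(\pf_\la^+)^n\one$ satisfies $|\nabla\log u(w)|\le C/|w|$. For small $\la$, both $|z^*/z|$ and $|z/z^*|$ are at most $C|\log|\la||$. Consequently the term of $z^*$ in $\pf_\la u$ is at least $\ep_\la=c\,|\log|\la||^{-C}$ times the term of $z$. By induction,
\[
\pf_\la^n\one\ge(1+\ep_\la)^n(\pf^+_\la)^n\one.
\]
Estimate \eqref{harnack} applies to the branches which occur in $(\pf^+_\la)^n$, and we obtain
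\[
\EP_\la(t)\ge\log(1+\ep_\la)+\EP_0\big((1+C|\la|)t\big).
\]
The function $\EP_0$ is Lipschitz near its zero $h_0$, and $|\la|=o(\ep_\la)$. So $h_\la\ge h_0+c\,\ep_\la$ for small $\la\ne0$, which excludes differentiability.
\end{proof}

\subsection{Invariant densities}
The criterion also gives \cite[Theorem 1.2]{MUZ}. Here $(f_{j,\la})_{j\in\Z}$ are holomorphic maps defined on open subsets of $\C$. They satisfy (H1), their inverse branches are holomorphic on $\Lambda\times\D(w,\delta)$ for $w\in U$, and the branches of order one satisfy $|\partial_\la g|\le D$. The operators $\pf_j$ are defined with $\br z=(1+|z|^2)^{1/2}$, $\tau\ge0$, and $t$ in an open interval $I\subset(0,\infty)$. Let $\Lip(u)$ be the Lipschitz constant of $u$ at distances less than $\delta$, and $\|u\|_{\Lip}=\|u\|+\Lip(u)$.

\begin{thm}
Suppose that there are uniformly bounded numbers $P_j$, probability measures $\nu_j$ and functions $\psi_j$, all depending on $(\la,t)$, such that the operators $\npf_j=e^{-P_j}\pf_j$ satisfy
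\begin{gather*}
\npf_j^*\nu_{j+1}=\nu_j,\qquad\npf_j\psi_j=\psi_{j+1},\qquad\|\npf_j^n\one\|\le M,\qquad\psi_j(w_0)\ge a>0,\\
\|\npf^n_ju-\nu_j(u)\psi_{j+n}\|\le\omega_n\|u\|_{\Lip},\qquad\omega_n\to0,
\end{gather*}
uniformly in $j,\la,t$. Then $\psi_j(w)/\psi_j(w_0)$ is real-analytic in $(\la,t,w)$.
\end{thm}

The bound on $P_j$ is not displayed in \cite[Theorem 1.2]{MUZ}, but it is used in the proof there (Proposition 4.3 and Lemma 7.2).

\begin{proof}
The distortion estimate behind \eqref{LY} gives $\Lip(\npf^nu)\le C\|u\|+C\gamma^{-n}\Lip(u)$. If $\nu_j(u)=0$, two applications of it yield
\[
\|\npf_j^{2n}u\|_{\Lip}\le C(\omega_n+\gamma^{-n})\|u\|_{\Lip}.
\]
Fixing a large $n$ and iterating, we see that such functions decay exponentially. Applied to $\npf\one-\one$, this shows that $\npf^n_{j-n}\one\to\psi_j$ exponentially fast. Then $\psi_j\le M$, and $M\npf^n_{j-n}\one(w_0)\ge\psi_j(w_0)\ge a$. Put $W_n=\pf^n_{j-n}\one(w)$ and $Z_n(j)=\pf^n_{j-n}\one(w_0)$. Condition (b) of Theorem \ref{crit} holds, and $W_n/Z_n$ converges exponentially fast to $\psi_j(w)/\psi_j(w_0)$.

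Next we repeat the proof of Lemma \ref{complex} in the variables $(\la,w)$, with
\[
H=c_0-\log|g'|+\tau\log\br g-\tau\log\br w .
\]
For large $c_0$, the function $c_0-\log|g'|$ is positive and pluriharmonic, $H\ge1$, and $c_0-\log|g'|\le CH$ locally. By \eqref{exp}, the branches $g$ of all orders have uniformly bounded first derivatives in $(\la,w)$. So $\log(1+g\bar g)$ and $\log(1+w\bar w)$ extend to a fixed complex ball, with uniformly bounded derivatives. Thus \eqref{harnack} holds with another constant, and $W_n$ and $Z_n$ extend holomorphically with bound $A^n$.

Theorem \ref{crit} and \eqref{prod} give $|Z_n|\ge(2A)^{-n}$ on a smaller ball. There the differences $W_{n+1}/Z_{n+1}-W_n/Z_n$ are holomorphic, grow at most exponentially, and decay exponentially at real points. By Lemma \ref{two}, their series converges uniformly on a complex neighborhood of the center.
\end{proof}

\end{document}
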